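# The price of Markovian coupling for general Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well two copies of a Lévy process in $\mathbb R^d$ can be coupled without anticipation, assuming neither unimodality nor symmetry. For square-integrable processes with non-singular Lévy measure we find the exact large-time asymptotics of the optimal cost, uniformly over all concave costs. On the line, one explicit Markovian coupling attains them all. Compared with maximal coupling, the limiting loss is a factor of at most $\sqrt2$ on the line and at most $C^d$ in dimension $d$, whatever the jump law, and exponential growth in $d$ does occur. For every non-degenerate stable process we construct a Markovian coupling that is optimal up to a constant among all couplings. For general processes of order $\alpha$ this holds up to a power of a logarithm, which cannot be removed when $d\ge2$.

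## 1. Introduction

This paper concerns optimal non-anticipating (immersion) couplings of two copies of a Lévy process whose starting points differ by $x\in\mathbb R^d$. We impose no condition on the shape of the jump law. We obtain three results, stated here for the probability of not having met by time $t$ and proved for all concave costs. Write $V(t,x)$ for the least such probability among immersion couplings. Write $W(t,x)$ for the least among all couplings, which is the total variation distance.

1. Suppose the variance is finite and the Lévy measure is not singular. Then $\sqrt t\,V(t,x)$ converges to a norm of $x$, which we identify (Theorem 2.6). On the line both the limit and a Markovian coupling attaining it are explicit (Theorem 2.7).

2. For these processes the *price* $\Pi(x)=\lim_{t\to\infty}V(t,x)/W(t,x)$ is bounded in terms of the dimension alone. Its supremum $\Pi_d$ over all processes and all $x\neq0$ satisfies
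$$\Pi_1=\sqrt2,\qquad \frac{e^{d/12}}{21\sqrt d}\ \le\ \Pi_d\ \le\ C^d .$$
The price equals one exactly when there is a reflection symmetry (Theorem 3.2 and Example 3.3).

3. For every non-degenerate $\alpha$-stable process, $V(t,x)\asymp W(t,x)\asymp1\wedge|x|t^{-1/\alpha}$. For general processes of order $\alpha$, the ratio $V(1,x)/W(1,x)$ grows at most like a power of $\log(1/|x|)$ as $x\to0$. In every dimension $d\ge2$ it can grow like such a power (Theorem 4.1 and Example 4.2).

Exact optimality at finite times is known under geometric hypotheses. Rogers [19] treated unimodal random walks on the line. Kendall, Majka and Mijatović [10] proved that McCann's anti-monotonic rearrangement [15] minimizes all concave costs for real compound Poisson processes with unimodal jumps. They showed by a one-step example that without unimodality the optimizer can depend on the cost, and they left the general problem open. On the line, Theorem 2.7 shows that this dependence disappears at large times. Kang and Lim [9] and Lim and Ooi [12] construct optimal couplings of two possibly different Lévy processes for the quadratic cost. For two copies of one process, that cost is minimized by synchronous coupling. Immersion and maximal couplings are compared for other classes of processes in [3, 4, 6].

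A second line of work looks for good rates. Schilling and Wang [21] and Schilling, Sztonyk and Wang [20] proved sharp total variation estimates in great generality, by methods that do not supply Markovian couplings. The Markovian constructions of [5, 11, 13, 14] use either a rotationally symmetric part of the noise or an overlap between the Lévy measure and all its small translates. A general stable process has neither.

Our main new tool is a Lyapunov function (Lemma 3.1). It is comparable to $|x|$, and is built by convex duality from an arbitrary distribution of jump directions. It specifies which jumps should be made independently and which synchronously, so neither symmetry nor overlap is needed.

Section 2 establishes the large-time asymptotics. Section 3 constructs the Lyapunov function and bounds the price. Section 4 treats processes of order $\alpha$. We do not claim exact optimality at finite times. Nor do we determine the best base of the exponential or the best power of the logarithm.

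## 2. Optimal Markovian coupling for square-integrable Lévy processes

Throughout, $X$ is a Lévy process in $\mathbb R^d$ with Gaussian covariance $Q$, Lévy measure $\nu$ and characteristic exponent $\psi$. Its drift plays no role. The letters $c,C$ denote positive constants that may change from line to line.

**Definition 2.1** (Immersion and Markovian couplings). An *immersion coupling from $x$* consists of two copies $X,Y$ of the process with $X_0-Y_0=x$, adapted to a common filtration $(\mathcal F_s)$, such that the increments of each after any time $s$ are independent of $\mathcal F_s$. We write $D=X-Y$. The coupling is *Markovian* if $(X,Y)$ is a Markov process. It is a *Lévy coupling* if $(X,Y)$ is a Lévy process.

For Lévy processes this agrees with the martingale definition in [10].

**Definition 2.2** (Optimal costs). A *cost* is a non-zero concave non-decreasing function $\phi$ on $[0,\infty)$ with $\phi(0)=0$. A jump at zero is allowed, so $\mathbf 1:=\mathbf 1_{(0,\infty)}$ is a cost. Let $V_\phi(t,x)$ be the infimum of $\mathbb E\phi(|D_t|)$ over immersion couplings from $x$. Let $W_\phi(t,x)$ be the infimum over all couplings.

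Thus $V=V_{\mathbf 1}$ and $W=W_{\mathbf 1}$. A cost is *normalized* if $\phi(1)=1$, and then
$$r\wedge1\le\phi(r)\le\mathbf 1(r)+r. \tag{2.1}$$
If $0<|x|\le b$ and $\xi=x/(b|x|)$, every coupling satisfies $|e^{i\xi\cdot x}-1|\,e^{-t\operatorname{Re}\psi(\xi)}\le\mathbb E[2\wedge(|D_t|/b)]$. Hence
$$W_\phi(t,x)\ \ge\ \tfrac14\,e^{-t\operatorname{Re}\psi(\xi)}\,|x|\,\phi(b)/b. \tag{2.2}$$

### 2.1. Gluing, Lévy couplings and Mineka's coupling

The first lemma is a form of the triangle inequality for adapted transport; compare [18].

**Lemma 2.3.** *The functions $V_\phi(t,\cdot)$ and $W_\phi(t,\cdot)$ are subadditive.*

*Proof.* Glue couplings $(X,Y)$ and $(Y,Z)$ by making $X$ and $Z$ conditionally independent given the path of $Y$. Since $\phi$ is subadditive, we need only check that immersion is preserved.

Let $a$, $b$ and $g$ be bounded functionals of $(X,Y)$ up to time $s$, of $Z$ up to time $s$, and of the increments of $X$ after $s$, respectively. By immersion of $(Y,Z)$, the variable $\mathbb E[b\mid Y]$ depends only on $Y$ up to time $s$. Immersion of $(X,Y)$ then gives
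$$\mathbb E[abg]=\mathbb E\big[a\,\mathbb E[b\mid Y]\,g\big]=\mathbb E[ab]\,\mathbb E[g].$$
The same argument applies to the increments of $Z$. ∎

In the rest of this section we assume

**(H)** $\int|z|^2\nu(dz)<\infty$, and $\nu$ has a non-zero absolutely continuous part.

We centre $X$. The covariance matrix $\Sigma$ of $X_1$ is invertible. Define
$$\mathcal A=\{\operatorname{Cov}(X_1-Y_1):\ (X,Y)\text{ is a Lévy coupling}\}.$$
This set contains $0$. It is convex, because Lévy triplets can be mixed. It is compact, because fixed marginals give tightness and uniformly integrable second moments, and weak limits of infinitely divisible laws are infinitely divisible.

**Lemma 2.4.** *In every immersion coupling, $D$ is a square-integrable martingale with $d\langle D\rangle_s=A_s\,ds$ and $A_s\in\mathcal A$.*

*Proof.* The pair $(X,Y)$ is a square-integrable martingale whose bracket has trace linear in time. Its characteristics are therefore absolutely continuous in time [8, II.2.9]. By uniqueness of characteristics, their densities project onto $(Q,\nu)$ in each component, for almost every $(\omega,s)$. So these densities are the Gaussian covariance and the Lévy measure of a Lévy coupling, and $A_s$ is the corresponding element of $\mathcal A$. ∎

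We also use Mineka's coupling [16], whose version for jump measures is the refined basic coupling of [13]. Take a non-zero finite absolutely continuous measure $\nu_0\le\nu$. Translation is continuous in $L^1$, so there are $r_0,\lambda>0$ such that $\frac12(\nu_0\wedge\delta_y*\nu_0)$ has mass at least $\lambda$ whenever $|y|\le r_0$. Scale this measure down to mass $\lambda$ and call the result $\mu_y$.

Let the pair jump by $(z,z-y)$ at rate $\mu_y(dz)$, and by $(z-y,z)$ at the same rate. Let all remaining noise be shared. In this *Mineka coupling with step $y$*, the difference jumps by $\pm y$, each at rate $\lambda$. In particular $2\lambda yy^{\mathsf T}\in\mathcal A$.

Starting from $x\ne0$, use the step $x/\lceil|x|/r_0\rceil$ until the processes meet, and then keep them together. The reflection principle for simple random walk gives
$$\mathbb E|D_s|=|x|,\qquad \mathbb P(D_s\ne0)\le C(|x|+1)/\sqrt s. \tag{2.3}$$

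### 2.2. A control problem for continuous martingales

Call a continuous martingale $M$ *admissible* if $d\langle M\rangle_s=A_s\,ds$ with $A_s\in\mathcal A$. Set
$$U_\phi(s,y)=\inf\{\mathbb E\phi(|M_s|):\ M\text{ admissible},\ M_0=y\},\qquad V^t_\phi(s,y)=V_{\phi(\cdot/\sqrt t)}(st,\sqrt t\,y).$$
For Lipschitz costs the next lemma is a variant of Peng's central limit theorem under volatility uncertainty [7, 17].

**Lemma 2.5.** *Let $0<\delta<s$, and let $y_t\to y$ as $t\to\infty$. Uniformly over normalized costs,*
$$U_\phi(s+\delta,y)-o(1)\ \le\ V^t_\phi(s,y_t)\ \le\ U_\phi(s-\delta,y)+o(1).$$

*Proof.* We first show that $V^t_\phi(s,y_t)\to U_\phi(s,y)$ when $\phi$ is $L$-Lipschitz.

Take any immersion couplings and put $D^t=D_{t\,\cdot}/\sqrt t$. By Lemma 2.4 the brackets are uniformly Lipschitz, so $(D^t,\langle D^t\rangle)$ is tight [8, VI.4.13]. The largest jump on $[0,s]$ tends to zero in probability, and the variables $|D^t_s|^2$ are uniformly integrable, because both statements hold for the rescaled marginals. Every limit point is therefore a continuous martingale together with its bracket. It is admissible because $\mathcal A$ is closed and convex. This gives the lower bound.

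Conversely, write an admissible martingale as $y+\int A^{1/2}dB$ on an extended space. Approximate $A^{1/2}$ in $L^2$ by an adapted step process on a grid of mesh $s/n$, whose squares lie in a finite set $\mathcal A_0\subset\mathcal A$. With $G$ a standard Gaussian vector, define $L$-Lipschitz functions
$$f_0=\phi(|\cdot|),\qquad f_{j+1}(z)=\min_{A\in\mathcal A_0}\mathbb Ef_j\big(z+(sA/n)^{1/2}G\big).$$
Backward conditioning shows that, for any $\eta>0$, we can arrange $f_n(y)\le U_\phi(s,y)+\eta$.

Now divide $[0,st]$ into $n$ equal blocks. In each block run a Lévy coupling whose covariance attains the relevant minimum at the current value of $D/\sqrt t$. By the central limit theorem each block contributes an error $o(1)$, uniformly in that value. This gives the upper bound. The convergence is uniform over $L$-Lipschitz costs, by the Arzelà–Ascoli theorem and the bound on second moments.

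For a general normalized cost put $\phi_L(r)=\phi(r)\wedge Lr$, with $L=1+C/\sqrt\delta$. This is an $L$-Lipschitz cost. By (2.1), (2.3) and Jensen's inequality, Mineka's coupling run for time $\delta t$ from $\sqrt t\,z$ has rescaled cost at most $\phi_L(|z|)+L/\sqrt t$. Likewise, an admissible Brownian motion along the line through $z$, absorbed at zero, has cost at most $\phi_L(|z|)$ after time $\delta$. Appending these final stages gives
$$V^t_\phi(s,y_t)\le V^t_{\phi_L}(s-\delta,y_t)+o(1),\qquad U_\phi(s+\delta,y)\le U_{\phi_L}(s,y).$$
Since $\phi_L\le\phi$, the lemma follows from the Lipschitz case. ∎

### 2.3. Optimal coupling for concave costs at large times

**Theorem 2.6.** *Assume (H). For every cost $\phi$, the formula*
$$N_\phi(x)=\lim_{\varepsilon\downarrow0}\frac{U_\phi(1,\varepsilon x)}{\varepsilon}=\sup_{\varepsilon>0}\frac{U_\phi(1,\varepsilon x)}{\varepsilon}$$
*defines a norm. For each $x\ne0$, as $t\to\infty$,*
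$$V_\phi(t,x)=(1+o(1))\,\frac{N_{\phi(\sqrt t\,\cdot)}(x)}{\sqrt t}\qquad\text{uniformly over all costs }\phi.$$
*Moreover the price exists, and $\Pi(x)=\sqrt{2\pi}\,N_{\mathbf 1}(x)/|\Sigma^{-1/2}x|$.*

*Proof.* Fix $x$. For normalized $\phi$ put
$$v_t=\sqrt t\,V^t_\phi(1,x/\sqrt t),\qquad q(\varepsilon)=U_\phi(1,\varepsilon x)/\varepsilon.$$
All estimates below are uniform in $\phi$. We have $q\le C$ by the end of the last proof, and $\liminf v_t\ge c$ by (2.2). It therefore suffices to prove that $v_t\to\sup q=q(0+)$ uniformly.

Let $n=\lfloor\varepsilon\sqrt t\rfloor$ and $y_t=nx/\sqrt t$. Lemma 2.3 gives
$$v_t\ge(\sqrt t/n)\,V^t_\phi(1,y_t). \tag{2.4}$$

For the opposite bound, run Mineka's coupling until the time $\tau$ when $D\in\{0,nx\}$. Gambler's ruin gives $\mathbb P(D_\tau=nx)=1/n$ and $\mathbb E\tau\le Cn$. Take $\varepsilon$ small and $\delta=\sqrt\varepsilon$, so that $\mathbb P(\tau>\delta t)\le C\sqrt{\varepsilon/t}$. From time $\tau\wedge\delta t$ move synchronously. If $D_{\delta t}=nx$, switch at time $\delta t$ to a nearly optimal coupling from $nx$. This yields
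$$v_t\le(\sqrt t/n)\,V^t_\phi(1-\delta,y_t)+C\sqrt\varepsilon. \tag{2.5}$$

Brownian scaling gives $U_\phi(s,y)=U_{\phi(\sqrt s\,\cdot)}(1,y/\sqrt s)$. This is at most $U_\phi(1,y/\sqrt s)$ when $s\le1$, and at least that when $s\ge1$. Insert Lemma 2.5 into (2.4), with an arbitrarily small time shift, and into (2.5), with the shift $\delta$. After renaming parameters we obtain
$$q(\varepsilon)-o(1)\ \le\ v_t\ \le\ q(\varepsilon')+C\sqrt{\varepsilon'}+o(1)$$
for every $\varepsilon>0$ and every small $\varepsilon'$. Hence $0\le\sup q-q(\varepsilon')\le C\sqrt{\varepsilon'}$, and uniform convergence follows. The limit is even and positively homogeneous by definition, and subadditive by Lemma 2.3. So it is a norm.

Inequalities (2.4) and (2.5) also hold with $W$ in place of $V$. The law of $X_1$ is not singular, so Prokhorov's theorem (see [2]) says that $X_t/\sqrt t$ converges to its Gaussian limit in total variation. Use this in place of Lemma 2.5. Two Gaussian laws with covariance $s\Sigma$ whose means differ by $y$ are at distance $\Gamma(s,|\Sigma^{-1/2}y|)$, where
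$$\Gamma(s,r)=\mathbb P(|B_s|\le r/2)$$
for a standard real Brownian motion $B$. Letting $\varepsilon\downarrow0$ gives $\sqrt t\,W(t,x)\to|\Sigma^{-1/2}x|/\sqrt{2\pi}$. ∎

The couplings used in this proof depend on $t$ and $\phi$. On the line a single coupling suffices.

### 2.4. An explicit coupling on the line

Let $d=1$ and write $\sigma^2=\Sigma$. For $s>0$ put $q_\pm(s)=\inf\{r>0:\nu(\{z:\pm z>r\})\le s\}$, and define
$$\sigma_*^2=4Q+2\int_0^\infty(q_++q_-)^2\,ds.$$
The jumps of $X$ can be generated as $q_+(s)$ and $-q_-(s)$, each at rate $ds$. To make *level $s$ antithetic* is to replace the shared jumps at that level by the pairs $(q_+(s),-q_-(s))$ and $(-q_-(s),q_+(s))$. Let
$$J_r=\{s\in(0,r]:\ q_+(s)+q_-(s)\le\sqrt r\},$$
and fix $R\ge1\vee r_0$ such that $\int_{J_R}(q_++q_-)^2ds>0$. Consider the following rule, applied while $r=|D|>0$.

* Reflect the Brownian parts.
* If $r\le R$, couple the jumps by Mineka's rule with step $r\wedge r_0$.
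* If $r>R$, make the levels in $J_r$ antithetic and share all other jumps.

After meeting, the processes move together. Unshared jumps occur at a locally bounded rate, and $D$ is a local martingale of constant sign, so it does not explode. Interlacing therefore produces a time-homogeneous Markovian coupling. The principle of keeping the sign of $D$ fixed while making its variance large is due to Rogers [19].

**Theorem 2.7.** *Let $d=1$ and assume (H). For each $x\neq0$, uniformly over all costs, this coupling satisfies*
$$\mathbb E\phi(|D_t|)\ \sim\ V_\phi(t,x)\ \sim\ \sqrt{\frac2\pi}\,\frac{|x|}{\sigma_*\sqrt t}\int_0^\infty\phi(\sigma_*\sqrt t\,r)\,re^{-r^2/2}\,dr .$$
*In particular $\Pi(x)=2\sigma/\sigma_*\in[1,\sqrt2]$.*

*Proof.* If $\gamma$ is the Lévy measure of a Lévy coupling, then
$$\int u^+v^-\,\gamma(du,dv)\le\int_0^\infty\!\!\int_0^\infty\nu((a,\infty))\wedge\nu((-\infty,-b))\,da\,db=\int_0^\infty q_+q_-\,ds.$$
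The same bound holds for $u^-v^+$. Thus $-\operatorname{Cov}(X_1,Y_1)\le Q+2\int q_+q_-$. Equality holds when the Brownian parts are reflected and all levels are antithetic. Since $\sigma^2=Q+\int(q_+^2+q_-^2)$, we get $\mathcal A=[0,\sigma_*^2]$ and $2\sigma^2\le\sigma_*^2\le4\sigma^2$.

An admissible martingale is a time-changed Brownian motion. A concave function of Brownian motion absorbed at zero is a supermartingale. Hence $U_\phi$ is attained by absorbed Brownian motion with variance rate $\sigma_*^2$. Differentiating its transition density in the starting point at zero, and applying Theorem 2.6, gives the formulas for $V_\phi$ and $\Pi$.

It remains to analyse the coupling. Start it at $r\in(0,h)$, where $h\ge R$, and let $\tau_h$ be the exit time of $D$ from $(0,h)$. Before this time, $D^2+\mathbf 1_{\{D=0\}}$ has drift at least $c>0$. Indeed, when $D\le r_0$ the difference jumps to zero at rate $\lambda$, and otherwise its variance rate is bounded below. Also $D_{\tau_h}\le2h$. Optional stopping gives
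$$\mathbb P(D_{\tau_h}\ge h)\le r/h,\qquad\mathbb E\tau_h\le C(hr+1). \tag{2.6}$$
Taking $h=\sqrt s$ shows that (2.3) holds for this coupling as well.

Now suppose $D_0/\sqrt t\to\varepsilon$. The variance rate of $D$ tends to $\sigma_*^2$ as $D\to\infty$. The compactness argument of Lemma 2.5 therefore shows that $D_{t\,\cdot}/\sqrt t$ converges to the optimal absorbed Brownian motion. Together with (2.3), this shows that the coupling itself satisfies the upper bound of Lemma 2.5.

Finally start at $x>0$, and apply (2.6) with $h=\varepsilon\sqrt t$. The overshoot at $\tau_h$ is $O(\sqrt h)$, and $\phi(D)$ is a supermartingale. Splitting on the event $\{\tau_h>\sqrt\varepsilon\,t\}$ as in (2.5), we get, uniformly over normalized costs,
$$\sqrt t\;\mathbb E\phi(D_t/\sqrt t)\le\frac x\varepsilon\,U_\phi(1-2\sqrt\varepsilon,\varepsilon)+C\sqrt\varepsilon+o(1)\le N_\phi(x)+C\sqrt\varepsilon+o(1).$$
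Let $\varepsilon\downarrow0$. ∎

**Example 2.8.** Since $4\sigma^2-\sigma_*^2=2\int(q_+-q_-)^2$, the price is $1$ exactly when $\nu$ is symmetric. It is $\sqrt2$ exactly when $Q=0$ and all jumps have one sign. In particular, the optimal coupling for exponential jumps, shown in [10] not to be maximal, asymptotically misses maximality by the factor $\sqrt2$.

## 3. The price of Markovian coupling in higher dimensions

Mineka's coupling can be arbitrarily slow, since the absolutely continuous part of $\nu$ may be tiny. A bound depending only on $d$ must use the rest of the noise. That noise may allow no movement of $D$ along a straight line, and transversal movement pushes $|D|$ outwards. The next lemma overcomes this by using narrower and narrower sets of directions as $D$ approaches zero.

### 3.1. A Lyapunov function

**Lemma 3.1.** *There is an absolute constant $c_0\in(0,1/2)$ with the following property. Let $p\ge10d$ and $\varepsilon=c_0^{\,p}$. Let $m$ be a measure on the unit sphere, of mass at most $p$, with $\int\theta\theta^{\mathsf T}m(d\theta)\ge I$. Then there exist*

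* *a continuous function $u$ on $\{|x|\le2\varepsilon\}$, of class $C^2$ away from the origin, with $|x|\le u(x)\le|x|/\varepsilon$;*
* *measurable weights $g(x,\theta)\in[0,1]$, continuous in $x\neq0$;*

*such that, for $0<|x|\le\varepsilon$,*
$$\int g(x,\theta)\sup_{|y-x|\le\varepsilon|x|^{1+4/p}}\theta^{\mathsf T}\nabla^2u(y)\,\theta\ m(d\theta)\ \le\ -\varepsilon|x|^{-1+2d/p}. \tag{3.1}$$

*Proof.* In this proof $c$ is absolute, and "$x$ is small" means $0<|x|\le c^p$.

*Step 1: discarding light caps.* For a symmetric compact convex subset $K$ of the unit ball $\mathbb B$, put $v(K)=(\operatorname{vol}K/\operatorname{vol}\mathbb B)^{1/d}$. Choose $K$ to maximize $m(K)-v(K)/2$. A maximizer exists by Blaschke's selection theorem and upper semicontinuity. Comparison with $\mathbb B$ gives $m(\mathbb B\setminus K)\le1/2$.

We set $g=0$ outside $K$ and replace $m$ by its restriction to $K$. Then $\int\theta\theta^{\mathsf T}dm\ge I/2$, so the support function $h$ of $K$ satisfies
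$$|\xi|/\sqrt{2p}\le h(\xi)\le|\xi|.$$
In particular $v(K)\ge(2p)^{-1/2}$.

For $\xi\ne0$ and $0<s\le1$, let $K'=K\cap\{|\xi\cdot\theta|\le(1-s)h(\xi)\}$. If $\theta_0\in K$ attains $h(\xi)$, then $K\setminus K'$ contains the interior of $(1-s/2)\theta_0+(s/2)K$. Maximality therefore gives
$$m(K\setminus K')\ge\frac{v(K)-v(K')}2\ge\frac{v(K)(s/2)^d}{2d}\ge p^{-2}(s/2)^d.$$
Define
$$a=a(\xi,\theta)=(|\xi\cdot\theta|-1)^+,\qquad I_k(\xi)=\int a^k\,dm,\qquad S(\xi)=\int a^{p-2}\theta\theta^{\mathsf T}dm.$$
Suppose $h(\xi)=1+\delta$ with $0<\delta\le1$. Then $a\le\delta$ on $K$, and the choice $s=\delta/4$ gives $m(a>\delta/2)\ge p^{-2}(\delta/8)^d$. Hence
$$p^{-2}(\delta/2)^k(\delta/8)^d\le I_k\le p\,\delta^k. \tag{3.2}$$

*Step 2: convex duality.* On the set $\{h\le2\}$, where $|\xi|^2\le8p$, put
$$\Lambda=wI_p,\qquad w(\xi)=1+\frac{|\xi|^2}{128p}\le\frac{17}{16}.$$
By the Cauchy–Schwarz inequality, the cross term in $z^{\mathsf T}\nabla^2\Lambda\,z$ satisfies
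$$2|\nabla w\cdot z|\,|\nabla I_p\cdot z|\le\frac{|\xi||z|}{32}\,(I_p\,z^{\mathsf T}Sz)^{1/2}\le\frac{I_p|z|^2}{128p}+\frac{p^2}4z^{\mathsf T}Sz.$$
Consequently
$$\nabla^2\Lambda\ \ge\ H:=\frac{p^2}2S+\frac{I_p}{128p}\,I. \tag{3.3}$$
Thus $\Lambda$ is convex, vanishes on $\{h\le1\}$, and has positive definite Hessian elsewhere. Let
$$\rho(x)=\max_{h(\xi)\le2}\big(x\cdot\xi-\Lambda(\xi)\big).$$
This function is $\sqrt{8p}$-Lipschitz, and $|x|\le\rho(x)\le\sqrt{8p}\,|x|$.

A maximizer has $\Lambda(\xi)\le\sqrt{8p}\,|x|$. For small $x$, (3.2) therefore forces $h(\xi)\le3/2$. Then $\nabla\Lambda(\xi)=x\ne0$, so $0<\delta\le1/2$ and the maximizer $\xi(x)$ is unique. By the inverse function theorem $\rho$ is $C^2$ at small $x$, with
$$\nabla\rho=\xi,\qquad\nabla^2\rho=(\nabla^2\Lambda(\xi))^{-1}.$$
Moreover
$$\rho=\xi\cdot\nabla\Lambda-\Lambda=wp(I_{p-1}+I_p)+(w-2)I_p,$$
so $pI_{p-1}\le\rho\le3pI_{p-1}$.

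Put $\beta=1/(2p)$. We deduce three estimates:
$$(\delta/2)^{2p}\le\rho\le3p^2\delta^{p-1},\qquad \rho^{\beta-1}I_{p-2}\ge\frac1{6p},\qquad I_p\ge c^p|x|^{p/(p-1)}. \tag{3.4}$$
The first follows from (3.2) and $2^{p+1-3d}\ge p$. The second follows from $\rho\le3p\delta I_{p-2}$ and $\delta\le2\rho^\beta$. The third follows from Hölder's inequality and $I_{p-1}\ge|x|/(3p)$.

*Step 3: nearby points.* Fix a small $x$, and let $\xi=\xi(x)$ and $\eta=c^p|x|^{2/p}$. If $|\xi'-\xi|\le\eta$ and $1\le k\le p$, then
$$a(\xi',\theta)^k\ge\tfrac13\big(a(\xi,\theta)^k-(p\eta)^k\big).$$
This is trivial when $a(\xi,\theta)\le p\eta$, and otherwise follows from $(1-1/p)^p\ge1/3$. By (3.4), the constant in $\eta$ can be chosen so that $p\eta\le1$ and $p^3(p\eta)^{p-2}\le I_p(\xi)/(256p)$. It follows that $H(\xi')\ge H(\xi)/6$.

So on the ball $|\xi'-\xi|\le\eta$ we have $\nabla^2\Lambda\ge\mu I$, with $\mu=I_p(\xi)/(768p)$. If $|y-x|<\mu\eta/2$, the concave function $y\cdot\xi'-\Lambda(\xi')$ is smaller on the boundary of this ball than at its centre. Hence $\xi(y)$ lies in the ball. Now $\mu\eta/2\ge c^p|x|^{1+4/p}$. Therefore, if $c_0$ is small enough, every $y$ appearing in (3.1) satisfies
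$$\nabla^2\rho(y)\le6H(\xi)^{-1},\qquad|\xi(y)\cdot\theta|\ge\tfrac12\ \text{ when }a(\xi,\theta)>0,\qquad\tfrac12\le\frac{\rho(y)}{\rho(x)}\le2. \tag{3.5}$$

*Step 4: a concave correction.* Let $u=\omega(\rho)$, where $\omega(0)=0$ and
$$\omega'(r)=\exp\big(1000p(1-r^\beta)\big),\qquad\text{so that}\qquad\omega''(r)=-500\,r^{\beta-1}\omega'(r).$$
On $[0,1]$ we have $1\le\omega'\le e^{1000p}$, which gives the required bounds on $u$. For small $x$ we have $\rho(x)^\beta\le10^{-3}$, and then $\omega'(\rho(y))/\omega'(\rho(x))\in[1/2,2]$.

Write $\rho=\rho(x)$ and $H=H(\xi)$. When $a(\xi,\theta)>0$, (3.5) gives
$$\theta^{\mathsf T}\nabla^2u(y)\,\theta\le\omega'(\rho)\big(12\,\theta^{\mathsf T}H^{-1}\theta-30\,\rho^{\beta-1}\big).$$
We integrate this against $a^{p-2}\,dm$. By (3.3) and (3.4),
$$12\operatorname{tr}(H^{-1}S)\le\frac{24d}{p^2}\le\frac{12}{5p}\le15\,\rho^{\beta-1}I_{p-2}.$$
Choose $g=(a/\delta)^{p-2}$ on $K$. The left side of (3.1) is then at most
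$$-15\,\rho^{\beta-1}I_{p-2}\,\delta^{2-p}\le-c^p\rho^{\beta-1}\delta^d\le-c^p\rho^{\beta-1+d/(p-1)}\le-c^p|x|^{-1+2d/p},$$
by (3.2) and (3.4). Taking $c_0$ small enough completes the proof. ∎

### 3.2. Bounds on the price

The price is unchanged by linear changes of coordinates, so we may take $\Sigma=I$. Part (b) below is an asymptotic counterpart of the reflection structure of Markovian maximal couplings found in [3, 4].

**Theorem 3.2.** *Assume (H) and $\Sigma=I$, and let $x\ne0$.*

*(a) There is an absolute constant $C$ such that*
$$\limsup_{t\to\infty}\ \sup_\phi\frac{V_\phi(t,x)}{W_\phi(t,x)}\le C^d.$$
*In particular $\Pi(x)\le C^d$.*

*(b) $\Pi(x)=1$ if and only if $\nu$ is invariant under reflection in the hyperplane $x^\perp$.*

*Proof.* (a) Diagonalize $Q=\sum_i\lambda_ie_ie_i^{\mathsf T}$. Let $m$ be the sum of $\sum_i\lambda_i\delta_{e_i}$ and the image of $|z|^2\nu(dz)$ under $z\mapsto z/|z|$. Then $m$ has mass $d$ and $\int\theta\theta^{\mathsf T}dm=I$. Apply Lemma 3.1 with $p=10d$.

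For each $y$ with $0<|y|\le\varepsilon$, the matrix $A(y)=2\int g(y,\theta)\theta\theta^{\mathsf T}m(d\theta)$ belongs to $\mathcal A$. To realize it, run a fraction $g(y,\theta)$ of the noise in direction $\theta$ independently, and share the rest. Since $A$ is bounded and continuous, the equation $dM=A(M)^{1/2}dB$ has a weak solution up to the exit time $\tau$ from $\{0<|y|<\varepsilon\}$. Stop it at that time.

By (3.1), $u(M_s)+\varepsilon(s\wedge\tau)$ is a supermartingale. For a normalized cost we therefore have
$$\mathbb E\phi(|M_1|)\le\mathbb P(M_1\ne0)\le\mathbb E\tau+\mathbb P(|M_\tau|=\varepsilon)\le|M_0|/\varepsilon^2.$$
So $N_\phi(x)\le c_0^{-20d}|x|$. Conclude by Theorem 2.6 and by (2.2) with $b=\sqrt t$, using $\operatorname{Re}\psi(\xi)\le|\xi|^2/2$.

(b) Let $e=x/|x|$. A Lévy coupling has difference covariance $4ee^{\mathsf T}$ exactly when the increments of $Y$ are the reflections of those of $X$. Since $\Sigma=I$, invariance of $\nu$ implies invariance of $Q$. So $\nu$ is invariant if and only if $4ee^{\mathsf T}\in\mathcal A$. In that case Brownian motion along $e$ gives $N_{\mathbf 1}(e)\le1/\sqrt{2\pi}$, and hence $\Pi(x)=1$.

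Suppose now that $\Pi(x)=1$ but $4ee^{\mathsf T}\notin\mathcal A$. For $A\in\mathcal A$ and a unit vector $n$, put
$$a=4-n^{\mathsf T}An\ge0,\qquad b=\operatorname{tr}A-n^{\mathsf T}An\ge0.$$
By compactness, $a+b\ge c$ for all $A\in\mathcal A$ and all $n$ in some neighbourhood $\mathcal U$ of $e$.

For $\eta\downarrow0$, take admissible martingales from $\eta e$, absorbed at zero, with $\mathbb P(M_1\ne0)\le\Gamma(1,\eta)+o(\eta)$. Write $r=|M|$ and $n=M/r$. By Itô's formula, $\Gamma(T-s,r_s)$ has drift $\frac12(a|\Gamma_{rr}|+b\,\Gamma_r/r)\ge0$. Let $\tau$ be the minimum of $1/2$ and the exit time of $r$ from $(0,1)$. Letting $T\downarrow1$, we get
$$\mathbb E\int_0^\tau(ar+b/r)\,ds=o(\eta).$$

The non-negative process $r-e\cdot M$ starts at zero and has drift $b/(2r)$. Its mean at time $s\wedge\tau$ is therefore $o(\eta)$, uniformly in $s$. Before $\tau$ we have $r-e\cdot M\ge cr$ when $n\notin\mathcal U$, and $ar+b/r\ge cr$ when $n\in\mathcal U$. Hence
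$$\mathbb E\int_0^\tau r\,ds=o(\eta). \tag{3.6}$$
The drift of $r^3$ is at most $Cr$, so $\mathbb P(r_\tau=1)=o(\eta)$. Since $r$ is a submartingale, $\mathbb E[r_s;\,s<\tau]\ge\eta-o(\eta)$ for all $s<1/2$. This contradicts (3.6). ∎

### 3.3. Example: necessity of exponential growth

**Example 3.3.** *In each dimension there is a compound Poisson process satisfying (H) for which $\Pi(x)\ge e^{d/12}/(21\sqrt d)$ for all $x\ne0$.*

Let $\theta_1,\dots,\theta_{nd}$ be the vectors of $n$ orthonormal bases. With $\mathcal N$ the standard Gaussian law, put
$$\nu=\frac{1-\eta}n\sum_iL^{-2i}\delta_{L^i\theta_i}+\eta\,\mathcal N.$$
Then $\Sigma=I$.

In a Lévy coupling, pairing the atoms $i\ne j$ contributes at most $L^{-|i-j|}$ to the cross-covariance. Pairs involving a jump from $\eta\mathcal N$ contribute $O(\sqrt\eta)$, by the Cauchy–Schwarz inequality. So for fixed bases, as $L\to\infty$ and $\eta\to0$, every $A\in\mathcal A$ is uniformly within $o(1)$ of a matrix
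$$\frac2n\sum_ig_i\theta_i\theta_i^{\mathsf T},\qquad0\le g_i\le1.$$

Let $f(y)=1-(1+|y|^2)^{-1/2}$. For a unit vector $\theta$,
$$\theta^{\mathsf T}\nabla^2f(y)\,\theta=(1+|y|^2)^{-3/2}\Big(1-\frac{3(\theta\cdot y)^2}{1+|y|^2}\Big).$$
This is at least $-2$, and is negative only if $(\theta\cdot y)^2>|y|^2/3$. That set of directions has uniform measure at most $2e^{-d/6}$ [1, Lemma 2.2].

Choose the bases independently and uniformly at random. The law of large numbers for the functions $\theta\mapsto(\theta^{\mathsf T}H\theta)^-$ is uniform over bounded sets of matrices $H$. We can therefore fix the bases, and then $L$ and $\eta$, so that
$$\tfrac12\operatorname{tr}\big(A\nabla^2f(y)\big)\ge-5d\,e^{-d/6}\qquad\text{for all }A\in\mathcal A\text{ and all }y.$$
Take $s=e^{d/6}/(40d)$ and $|x|=1$. Every admissible martingale from $x$ satisfies
$$\mathbb P(M_s\ne0)\ge\mathbb Ef(M_s)\ge f(x)-\tfrac18\ge\tfrac18.$$
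Hence $N_{\mathbf 1}(x)\ge\sqrt s\,U_{\mathbf 1}(s,x)\ge\sqrt s/8$, and Theorem 2.6 gives the claim.

## 4. Optimal Markovian coupling for Lévy processes of order α

We now drop (H). Let $0<\alpha<2$. We say that $X$ has *order $\alpha$* if $Q=0$ and, for some $\kappa\in(0,1]$,
$$\kappa\,r^{2-\alpha}I\ \le\ \int_{|z|\le r}zz^{\mathsf T}\nu(dz)\ \le\ \kappa^{-1}r^{2-\alpha}I\qquad\text{for all }r>0. \tag{4.1}$$
A dyadic decomposition shows that then $\operatorname{Re}\psi(\xi)\asymp|\xi|^\alpha$. Every non-degenerate $\alpha$-stable process has order $\alpha$, and so do many processes with purely atomic Lévy measure.

**Theorem 4.1.** *Assume (4.1). For each $t>0$ there is a time-homogeneous Markovian coupling such that, for all $x\ne0$ and all costs $\phi$, with $b=|x|\vee t^{1/\alpha}$,*
$$c\,\frac{|x|\phi(b)}b\ \le\ W_\phi(t,x)\ \le\ V_\phi(t,x)\ \le\ \mathbb E\phi(|D_t|)\ \le\ C\,\frac{|x|\phi(b)}b\,\Big(1+\log\frac b{|x|}\Big)^{\gamma}.$$
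*The constants $c,C,\gamma$ depend only on $d,\alpha,\kappa$. If $X$ is stable, or if $d=1$, then one may take $\gamma=0$.*

*Proof.* Scaling preserves (4.1), so let $t=1$. The lower bound is (2.2). Fix $p=\max(28d/\alpha,\,2d/\kappa^2)$, and take $\varepsilon$ from Lemma 3.1. When $|x|>\varepsilon$, synchronous coupling gives the upper bound. When $|x|\le\varepsilon$ our coupling will keep $|D|\le2\varepsilon$, so it suffices to bound $\mathbb P(D_1\ne0)$.

*Step 1: jump directions at scale $s$.* Let $\nu_s$ be the restriction of $\nu$ to $\{c_1s<|z|\le s\}$, where $c_1^{2-\alpha}=\kappa^2/2$. Write the image of $|z|^2\nu_s(dz)$ on the sphere as $\frac\kappa2s^{2-\alpha}m_s$. By (4.1), Lemma 3.1 applies to $m_s$. Call its output $u_s,g_s$.

Suppose that, when $D=x$, the jumps in
$$\mu_x(dz)=g_s(x,z/|z|)\,\nu_s(dz)$$
are made independently and all others are shared. The difference then has generator
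$$\mathcal Lf(x)=\int\big(f(x+z)+f(x-z)-2f(x)\big)\,\mu_x(dz).$$
Suppose also that $s=s(x)$ satisfies
$$c|x|^{1+6/p}\le s\le\varepsilon|x|^{1+4/p}. \tag{4.2}$$
Then Taylor's formula and (3.1) give
$$\mathcal Lu_s(x)\le-c\,s^{2-\alpha}|x|^{-1+2d/p}\le-c|x|^{1-\alpha+14d/p}\le-c|x|^{1-\alpha/2}. \tag{4.3}$$

*Step 2: one function for all scales.* We choose $s(x)$ and a function $F$, with $F(0)=0$, such that
$$|x|\le F(x)\le C|x|\log^\gamma(1/|x|),\qquad\mathcal LF(x)\le-cF(x)^{1-\alpha/4}. \tag{4.4}$$
The bounds on $F$ are to hold for $0<|x|\le2\varepsilon$, and the bound on $\mathcal LF$ for $0<|x|\le\varepsilon$.

If $X$ is stable then $m_s$ does not depend on $s$. Take $F=u_s$ and $s(x)=\varepsilon|x|^{1+4/p}$. This gives (4.4) with $\gamma=0$. The same choice works when $d=1$, after identifying the directions $\pm1$ and reducing $\nu_s$ so that $m_s$ has mass one.

In general, put
$$B=2/\varepsilon,\qquad r_0=(2B)^{-p},\qquad r_{k+1}=r_k^{1+1/p},\qquad s_k=\varepsilon\Big(\frac{\varepsilon r_k}{2B}\Big)^{1+4/p},$$
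and define
$$F=\inf_{k\ge0}F_k,\qquad F_k=B^k(u_{s_k}+r_k).$$
For $x\ne0$ the infimum is attained, and we set $s(x)=s_k$ for the least minimizing $k$. Note that $r_{k+1}\le r_k/(2B)$. The bounds $|x|\le u_s(x)\le|x|/\varepsilon$ give two comparisons:

* if $k\ge1$ and $|x|>r_{k-1}$, then $F_{k-1}(x)<F_k(x)$;
* if $|x|<\varepsilon r_k/(2B)$, then $F_{k+1}(x)<F_k(x)$.

Neither can occur at a minimizer, so (4.2) holds. Since $F\le F_k$ with equality at $x$, (4.3) gives
$$\mathcal LF(x)\le B^k\mathcal Lu_{s_k}(x)\le-c|x|^{1-\alpha/2}.$$
The first $k$ with $r_k\le|x|$ is $O(\log\log(1/|x|))$. Using it as a competitor gives the upper bound on $F$, and (4.4) follows.

*Step 3: the coupling.* Write $\mu_x(dz)=G(x,z)\nu(dz)$, with $G=0$ when $x=0$ or $|x|>\varepsilon$. Take independent Poisson measures $\mathcal P,\mathcal P'$ with intensity $ds\,\nu(dz)\,dv$, where $v\in[0,1]$. Drive $X$ by $\mathcal P$. Drive $Y$ by the points of $\mathcal P$ with $v>G(D_{s-},z)$ together with the points of $\mathcal P'$ with $v\le G(D_{s-},z)$.

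The mass of $\mu_x$ is locally bounded away from zero. So this defines $D$ jump by jump, up to a possible accumulation time $\zeta$. From $\zeta$ on we set $G=0$. The measure driving $Y$ has compensator $ds\,\nu(dz)\,dv$, so it is Poisson in the common filtration [8, II.4.8].

Before $\zeta$, the difference is a bounded martingale and so has a limit. If $\zeta<\infty$, that limit must be zero, because the rates are locally bounded elsewhere. We thus obtain a Markovian coupling in which $D$ is absorbed at zero.

*Step 4: meeting by time one.* Let $\ell(s)=(c\alpha(1-s)/4)^{4/\alpha}$, with $c$ as in (4.4), reduced if necessary so that $\ell(0)\le\varepsilon$. Then $\ell'=-c\,\ell^{1-\alpha/4}$. While $0<F(D_s)<\ell(s)$, the drift of $F(D_s)/\ell(s)$ is at most
$$\frac c\ell\big(F\ell^{-\alpha/4}-F^{1-\alpha/4}\big)\le0.$$
So this ratio, stopped when it reaches $[1,\infty)$, is a non-negative supermartingale on $[0,1)$. It reaches that set with probability at most $F(x)/\ell(0)$. If it never does, then $|D_s|\le\ell(s)\to0$ as $s\uparrow1$, and $D_1=0$ almost surely. Hence $\mathbb P(D_1\ne0)\le CF(x)$. ∎

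**Remark 4.2.** The coupling alters only jumps of size at most $t^{1/\alpha}$. The upper bound therefore holds for every Lévy process whose Lévy measure dominates $\nu$ on that ball. In particular it applies, with $\gamma=0$, to truncated and tempered stable processes at bounded times.

### 4.1. Example: necessity of the logarithm

Every process of order $\alpha$ satisfies $W(1,x)\le C|x|$, by the gradient estimate [20, Theorem 1.3]. Immersion couplings cannot always match this.

**Example 4.3.** *For every $d\ge2$ and $\alpha\in(0,2)$ there are a symmetric process of order $\alpha$ and a number $\gamma'>0$ such that*
$$V(1,x)\ge c|x|\log^{\gamma'}(1/|x|)\qquad\text{for all small }x\neq0.$$

It suffices to take $d=2$, since independent symmetric stable coordinates can then be appended. The idea is to rotate the jump directions by $\pi/4$ from one range of scales to the next. Each rotation costs a factor close to $\sqrt2$.

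Fix a large $L$ and an integer $J\ge4/(2-\alpha)$. For $j\ge1$, *block $j$* consists of the integers $k\in[J^j,J^{j+1})$. Block $0$ consists of all $k<J$. *Frame $j$* is the standard basis when $j$ is even, and its rotation by $\pi/4$ when $j$ is odd. For $k$ in block $j$, let $\theta_k$ be the first or second vector of frame $j$ according to the parity of $k$. Put
$$\nu=\sum_{k\in\mathbb Z}L^{k\alpha}\big(\delta_{L^{-k}\theta_k}+\delta_{-L^{-k}\theta_k}\big).$$
Any three consecutive $\theta_k$ include an orthogonal pair, so (4.1) holds.

Let $\|\cdot\|_j$ be the maximum norm in frame $j$. The $\ell^1$ norm in frame $j$ equals $\sqrt2\,\|\cdot\|_{j+1}$. Put $\eta=2L^{-1/2}$ and $R_j=L^{1/2-J^j}$, and define squares
$$S_j=\{\|y\|_j<R_j\},\qquad S_j'=\{\|y\|_{j+1}<R_j/L\},\qquad\text{so that}\quad S_{j+1}\subset S_j'\subset S_j.$$
Fix any immersion coupling. For one of these squares $S$, with half-width $R$, let $E(S)$ be the event that $D$ leaves $S$ by time $1$ or that $D_1\ne0$.

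Each jump of $X$ or $Y$ is either *short*, of size at most $R/\sqrt L$, or *long*, of size at least $R\sqrt L$. An unshared long jump moves $D$ by more than the diameter of $S$. So outside $E(S)$ all long jumps up to time $1$ are shared. Below, $\tau\le1$ is a stopping time.

*A bound at every scale.* With $\|\cdot\|$ the norm defining $S$,
$$\mathbb P(E(S)\mid\mathcal F_\tau)\ge\frac{1\wedge(\|D_\tau\|/R)}{1+\eta}. \tag{4.5}$$
To prove this we may assume $D_\tau\in S$. Start at $D_\tau$ and add only the difference of the short-jump parts. Stop this martingale when it leaves $S$, or at time $1$. Its final norm is at most $(1+\eta)R$, and is zero outside $E(S)$. Jensen's inequality gives (4.5).

*A better bound where the frame changes.* If $D_\tau\notin S_j'$, then
$$\mathbb P(E(S_j)\mid\mathcal F_\tau)\ge(1-C\eta)\frac{\sqrt2}L-o(1)\qquad\text{as }j\to\infty, \tag{4.6}$$
where $C$ is absolute and the error is uniform over couplings. To prove this, use frame $j$, measure lengths in units of $R_j$, and assume $D_\tau\in S_j$.

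Let $Z$ start at $D_\tau$ and move by the difference of the jumps from block $j$. Stop it when it leaves $(1+\eta)S_j$, or at time $1$. It is a pure-jump martingale, and each of its jumps $v$ satisfies $|v|\le\eta$ and $|v_1v_2|\le\eta|v|^2$. On $[-1,1]^2$ the function
$$f(y)=1-(1-|y_1|)(1-|y_2|)+\eta|y|^2$$
is the maximum of the four polynomials $1-(1\pm y_1)(1\pm y_2)+\eta|y|^2$. Their quadratic parts are non-negative on the jumps of $Z$. Hence $f(Z/(1+2\eta))$ is a submartingale, and it is bounded by $1+2\eta$.

Its initial value is at least $(1-C\eta)\sqrt2/L$. This is because $f(y)\ge1-e^{-|y_1|-|y_2|}$ and the $\ell^1$ norm of $D_\tau$ is at least $\sqrt2/L$.

Let $\Delta$ be the largest displacement of $D$ caused by the later blocks during $(\tau,1]$. By Doob's inequality and the choice of $J$,
$$\mathbb E[\Delta\mid\mathcal F_\tau]\le C_L\,L^{-J^{j+1}(1-\alpha/2)}/R_j\to0.$$
Outside $E(S_j)$, either $\Delta\ge\eta$, or $Z$ runs to time $1$ and $|Z_1|\le\Delta$. In both cases the final value of the submartingale is at most $C\Delta/\eta$. This proves (4.6).

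*Iteration.* Suppose $S'\subset S$, and $E(S)$ has conditional probability at least $q\le1$ whenever $D$ exits $S'$ by time $1$. Then $\mathbb P(E(S))\ge q\,\mathbb P(E(S'))$. Apply (4.5) to $S_{j+1}\subset S_j'$ and (4.6) to $S_j'\subset S_j$. If $L$ is large and $j\ge j_0$, we get
$$\frac{\mathbb P(E(S_j))}{R_j}\ \ge\ \frac43\,\frac{\mathbb P(E(S_{j+1}))}{R_{j+1}}.$$

Given a small $x$, take the largest $j$ with $|x|<R_j$. Then $J^{j+1}\ge\log_L(1/|x|)$, and (4.5) at time zero gives $\mathbb P(E(S_j))\ge|x|/(2R_j)$. Therefore
$$\mathbb P(E(S_{j_0}))\ge c|x|(4/3)^j\ge c|x|\log^{\gamma'}(1/|x|),\qquad\gamma'=\log_J(4/3).$$
Finally, suppose $D$ leaves the fixed square $S_{j_0}$ at a time $\tau\le1$. Then (2.2) with $b=|D_\tau|$ bounds the conditional probability of $\{D_1\ne0\}$ below by a constant. Thus $\mathbb P(D_1\ne0)\ge c\,\mathbb P(E(S_{j_0}))$, which proves the claim.
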